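\documentclass[11pt]{amsart}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\oo}{\mathcal{O}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fX}{\mathfrak{X}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Hom}{Hom}

\numberwithin{equation}{section}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{define}[thm]{Definition}
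\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Imaginary quadratic fields with $\lambda$-invariant at least four]
{Imaginary quadratic fields with cyclotomic\\ $\lambda$-invariant at least four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every prime $p\equiv 1\pmod 3$, we prove that infinitely many imaginary quadratic fields have cyclotomic Iwasawa invariant $\lambda_p\geq 4$. We construct torsion divisor classes on hyperelliptic curves by dividing a point on an elliptic curve, we specialize them to Kummer classes that are locally trivial at $p$, and we apply both constructions to an explicit curve of genus five.
\end{abstract}

\maketitle

\section{Introduction and set up}

Fix an odd prime $p$. It is expected that the Iwasawa invariant $\lambda_p(K)$ of the cyclotomic $\ZZ_p$-extension of $K$ takes every non-negative value infinitely often as $K$ runs through the imaginary quadratic fields. Yet, apart from a few small primes, the published constructions of infinite families known to us guarantee only that $\lambda_p(K)\geq 2$. The purpose of this article is to reach $\lambda_p(K)\geq 4$ for half of all primes $p$. The argument has two parts.

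The first part is class field theory. When $p$ splits in $K$, the invariant $\lambda_p(K)$ is strictly larger than the rank of the Selmer group of $\mu_p$ with the \emph{strict} local condition at $p$; see Proposition~\ref{prop:iwasawa}.

The second part is a method for making this Selmer group large. Its input is a curve with $r+1$ maps to an elliptic curve, along which $r$ pull-backs of the Poincar\'e bundle are torsion. Its output is an infinite family of quadratic fields, each with $r$ independent Kummer classes that are locally trivial at any prescribed finite set of primes; see Theorem~\ref{thm:specialization}.

We then exhibit such a curve with $r=3$, and Theorems A, B and C below follow.

\subsection{The results of this article}
Let $K$ be a number field, $n$ a positive integer and $\Sigma$ a finite set of rational primes. We put
\[
\Sel_\Sigma(K,n):=\left\{\alpha\in K^\times/K^{\times n}\ \middle|\
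\begin{array}{l}
\ord_\fq(\alpha)\equiv 0 \bmod n \text{ for every prime }\fq\text{ of }K,\\
\alpha\in K_\fq^{\times n}\text{ for every }\fq\text{ above }\Sigma
\end{array}\right\}.
\]
We write $d_K$ for the discriminant of $K$. In counting statements $D$ tends to infinity, and the implied constants may depend on everything except $D$.

\begin{thma}
Let $n>1$ be prime to $6$ and let $\Sigma$ be a finite set of primes. There are
$\gg D^{1/(2n^2)}(\log D)^{-2}$ imaginary quadratic fields $K$ with $|d_K|\leq D$ such that
\begin{itemize}
\item[(1)] $K\otimes\QQ_\ell\cong\QQ(\sqrt{-3})\otimes\QQ_\ell$ for every $\ell\in\Sigma$,
\item[(2)] $\Sel_\Sigma(K,n)$ contains $(\ZZ/n\ZZ)^3$.
\end{itemize}
\end{thma}

Now let $K$ be imaginary quadratic, let $K_\infty$ be its cyclotomic $\ZZ_p$-extension and let $\gamma$ be a topological generator of $\Gamma=\Gal(K_\infty/K)$. We identify $\Lambda=\ZZ_p[[\Gamma]]$ with $\ZZ_p[[T]]$ by setting $T=\gamma-1$. Let $X_p(K)$ be the Galois group of the maximal unramified abelian pro-$p$ extension of $K_\infty$, and let $f_K(T)$ be its characteristic polynomial. The degree of $f_K$ is $\lambda_p(K)$.

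\begin{thmb}
Let $p\equiv 1\pmod 3$ be a prime and let $k\geq 1$. There are infinitely many imaginary quadratic fields $K$, in which $p$ splits, that admit a surjection of $\Lambda$-modules
\[
X_p(K)\longrightarrow \Lambda/(T)\oplus\left(\Lambda/(p^k,T)\right)^{3}.
\]
For these fields $f_K(T)$ lies in the ideal $T\cdot(p^k,T)^3$.
\end{thmb}

By the theorem of Mazur and Wiles \cite{MW}, the polynomial $f_K$ agrees up to a unit with the power series of the Kubota--Leopoldt function $L_p(s,\chi_K\omega)$. Its trivial zero at $T=0$ is always simple \cite{FG}. Theorem~B shows that it can nevertheless be a fourfold zero modulo any given power of $p$.

\begin{thmc}
Let $n>1$ be a product of distinct primes congruent to $1$ modulo $3$. There are
$\gg D^{1/(2n^2)}(\log D)^{-2}$ imaginary quadratic fields $K$ with $|d_K|\leq D$ such that
\[
\lambda_p(K)\geq 4\qquad\text{for every prime }p\mid n .
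\]
\end{thmc}

\subsection{What remains open}
We do not prove that $\lambda_p$ is unbounded on imaginary quadratic fields, for any odd $p$. Nor do we obtain the bound $4$ when $p\equiv 2\pmod 3$. Remark~\ref{rem:limits} explains where the congruence condition enters.

\subsection{Related results}
For $p=2$, the formula of Ferrero \cite{Fe} and Kida \cite{Ki} shows that $\lambda_2$ is unbounded on imaginary quadratic fields. It rests on genus theory and has no analogue for odd $p$. For odd $p$ there are extensive computations \cite{DFKS}, and Ellenberg, Jain and Venkatesh \cite{EJV} predict that the fields with $\lambda_p=r$ have density $p^{-r}\prod_{i>r}(1-p^{-i})$. Gold \cite{Go} gave a criterion for $\lambda_p\geq2$ when $p$ splits. Sands \cite{Sa} proved that infinitely many fields with $p$ split have $\lambda_p\geq 2$, and Ito \cite{It} gave further families.

The $p$-rank of the class group is also a lower bound for $\lambda_p$. Yamamoto \cite{Ya} constructed infinitely many imaginary quadratic fields of $p$-rank at least $2$, for every $p$. More is known for small primes: Mestre \cite{Me} obtained $5$-rank at least $3$, and Levin, Yan and Wiljanen \cite{LYW} obtained $3$-rank at least $5$.

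Several ideas in our proof come from earlier work. The argument of Section~\ref{sec:iwasawa} is standard. The passage from torsion divisor classes to ideal classes by Hilbert's irreducibility theorem was developed by Gillibert and Levin \cite{GL}. The device of specializing near a base point, in order to control local behaviour, is due to Mestre \cite{Me} and to Bilu and Gillibert \cite{BG}. We count fields with a theorem of Kulkarni and Levin \cite{KL}. The ideal classes behind our Kummer classes are essentially values of the ideal class pairing of Mazur and Tate \cite{MT}, and Lemma~\ref{lem:Phi} expresses the linearity of that pairing. Finally, curves on which a pull-back of the Poincar\'e bundle is trivial are the basis of the quadratic Chabauty method \cite{BD,EL}.

\subsection{General set up}
Curves are smooth, projective and geometrically connected. Let $E$ be an elliptic curve with origin $O$. For two morphisms $A,A'$ from an integral scheme to $E$ with $A\neq\pm A'$, we define the Cartier divisor
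\[
\Delta(A,A'):=(A-A')^*[O]-(A+A')^*[O].
\]
We use the same notation for an elliptic curve over a base, with $[O]$ its zero section. Since $[-1]^*[O]=[O]$, we have
\begin{equation}\label{eq:symmetries}
\Delta(A,A')=\Delta(A',A)=\Delta(-A,-A')=-\Delta(A,-A').
\end{equation}
Recall from \cite[\S8]{Mu} that $A^*\xi$ is additive in $A$ when $\xi\in\Pic^0(E)$. In particular $[n]^*\xi=n\xi$. We call two non-constant maps $A,A'$ from a curve to $E$ \emph{orthogonal} if the endomorphisms $A_*A'^*$ and $A'_*A^*$ of $\Pic^0(E_{\overline\QQ})$ are zero.

\begin{define}\label{def:datum}
Let $r\geq 1$. A \emph{division datum of rank $r$} consists of an elliptic curve $E$, a curve $C$, commuting involutions $\sigma,\iota$ of $C$ and non-constant morphisms $P,Q_1,\dots,Q_r\colon C\to E$, all defined over $\QQ$, with the following properties.
\begin{itemize}
\item[(Sym)] $P\circ\sigma=-P$, $P\circ\iota=P$, and $Q_j\circ\sigma=Q_j\circ\iota=-Q_j$ for every $j$.
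\item[(Gen)] The curve $C/\langle\iota\rangle$ has genus one.
\item[(Orth)] The maps $P,Q_1,\dots,Q_r$ are pairwise orthogonal, and their degrees are powers of $2$.
\item[(Triv)] There is a power $e$ of $2$ such that $e\,\Delta(P,Q_j)$ is principal for every $j$.
\end{itemize}
\end{define}
Condition (Sym) implies that $P\neq\pm Q_j$ and that $\langle\sigma,\iota\rangle$ has order $4$.

\subsection{Further notation and hypotheses}
Given a division datum, we write $b$ for the number of geometric branch points of the double cover $C/\langle\sigma\rangle\to C/\langle\sigma,\iota\rangle$. We shall consider two arithmetic hypotheses. They involve a finite set of primes $S$ and an imaginary quadratic field $k_0$.
\begin{itemize}
\item[(H.red)] The curves $C$ and $E$ have good reduction outside $S$, and no prime of $S$ splits in $k_0$.
\item[(H.pt)] There is a point $c_0\in C(k_0)$ whose Galois conjugate is $\iota(c_0)$, whose image in $C/\langle\sigma\rangle$ is not $\QQ$-rational, and which satisfies $P(c_0)=O$ and $Q_j(c_0)\neq O$ for every $j$.
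\end{itemize}

\section{Strict Selmer groups and Iwasawa modules}\label{sec:iwasawa}

In this section $K$ is an imaginary quadratic field and $p$ is an odd prime that splits in $K$. Let $M$ be the maximal abelian pro-$p$ extension of $K$ unramified outside $p$, and put $\fX=\Gal(M/K)$. By class field theory, $\fX$ is the pro-$p$ part of
\[
\mathfrak G:=\mathbb{A}_{K,f}^\times\Big/K^\times\prod_{\fq\nmid p}\oo_\fq^\times .
\]
The group $\mathfrak G$ is an extension of $\Cl(K)$ by $(\ZZ_p^\times\times\ZZ_p^\times)/\oo_K^\times$. Hence $\fX$ is a finitely generated $\ZZ_p$-module of rank two.

\begin{lemma}\label{lem:cft}
For every $k\geq1$, the group $\Sel_{\{p\}}(K,p^k)$ injects into $\fX[p^k]$.
\end{lemma}
\begin{proof}
Let $\alpha\in K^\times$ represent a Selmer class. Define a finite id\`ele $\beta$ as follows. For $\fq\nmid p$, let $\beta_\fq$ be any element of valuation $\ord_\fq(\alpha)/p^k$. For $\fp\mid p$, let $\beta_\fp$ be the $p^k$-th root of $\alpha$ in $K_\fp$. This root is unique because $K_\fp=\QQ_p$ and $p$ is odd.

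The class of $\beta$ in $\mathfrak G$ depends only on the class of $\alpha$, is multiplicative in $\alpha$, and is killed by $p^k$. If it is trivial, there is $\delta\in K^\times$ with $\beta_\fp=\delta$ for $\fp\mid p$, and then $\alpha=\delta^{p^k}$.
\end{proof}

\begin{prop}\label{prop:iwasawa}
Suppose that $\Sel_{\{p\}}(K,p^k)$ contains $(\ZZ/p^k\ZZ)^r$ for some $k\geq1$. Then:
\begin{itemize}
\item[(1)] $X_p(K)$ surjects onto $\Lambda/(T)\oplus(\Lambda/(p^k,T))^r$,
\item[(2)] $f_K(T)\in T\cdot(p^k,T)^r$,
\item[(3)] $\lambda_p(K)\geq r+1$.
\end{itemize}
\end{prop}
\begin{proof}
Let $\fp\mid p$. Its inertia group in $\fX$ is the image of $1+p\ZZ_p\cong\ZZ_p$. The composite $\ZZ_p\to\fX\to\Gamma$ is non-zero, since $\fp$ ramifies in $K_\infty$, and so it is injective. The inertia group therefore meets $\Gal(M/K_\infty)$ trivially. This shows that $M/K_\infty$ is unramified, so that $X_p(K)$ surjects onto $\Gal(M/K_\infty)$.

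The group $\Gal(M/K_\infty)$ is the kernel of a surjection $\fX\to\ZZ_p$. It is thus isomorphic to $\ZZ_p\oplus\fX_{\rm tors}$, and $\Gamma$ acts trivially on it. By Lemma~\ref{lem:cft} the finite abelian group $\fX_{\rm tors}$ has $(\ZZ/p^k\ZZ)^r$ as a subgroup, hence also as a quotient. This proves (1).

The layers of the cyclotomic $\ZZ_p$-extension of $\QQ$ have class number prime to $p$, so $X_p(K)$ equals its minus part. It therefore has no non-zero finite submodule \cite[Proposition~13.28]{Wa}. Its $\mu$-invariant is zero \cite{FW}. Hence $X_p(K)$ is a free $\ZZ_p$-module of rank $\lambda_p(K)$, and (3) follows from (1).

Freeness also shows that $X_p(K)$ is the cokernel of $T\otimes1-1\otimes(\gamma-1)$ acting on the free $\Lambda$-module $\Lambda\otimes_{\ZZ_p}X_p(K)$. Its Fitting ideal is therefore generated by $f_K$. The Fitting ideal of a module is contained in that of any quotient, so (2) follows from (1).
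\end{proof}

\section{Division curves and torsion divisor classes}\label{sec:division}

Throughout Sections~\ref{sec:division} and \ref{sec:specialization} we fix a division datum of rank $r$ that satisfies (H.red) and (H.pt), and an integer $n>1$ prime to $6$.

\subsection{The curves}
We put
\[
C_n:=\{(c,x)\in C\times E\ :\ nx=P(c)\},
\]
and we write $\pi\colon C_n\to C$ and $P'\colon C_n\to E$ for the two projections. We denote the pull-backs of $P$ and $Q_j$ to $C_n$ by the same letters, so that $nP'=P$.

Over $\overline\QQ$ the map $\pi$ is an \'etale Galois cover with group $E[n]$. It is connected, because the degrees of $P$ and $[n]$ are coprime. The involutions lift to commuting involutions of $C_n$, given by
\[
\sigma(c,x)=(\sigma c,-x),\qquad \iota(c,x)=(\iota c,x).
\]
We set $Y_n:=C_n/\langle\sigma\rangle$ and $Z_n:=C_n/\langle\sigma,\iota\rangle$. Let $y_0\in Y_n$ and $z_0\in Z_n$ be the images of the point $(c_0,O)$.

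\begin{lemma}\label{lem:hyperelliptic}
There is an isomorphism $t\colon Z_n\to\PP^1_\QQ$ with $t(z_0)=0$. The double cover $Y_n\to Z_n$ has at most $bn^2$ geometric branch points. It is \'etale over $z_0$, with fibre $\{y_0\}\cong\operatorname{Spec}k_0$.
\end{lemma}
\begin{proof}
The map $P$ factors through $B=C/\langle\iota\rangle$, and $C_n/\langle\iota\rangle=B\times_{E,[n]}E$ is \'etale over $B$. By (Gen) this curve has genus one. Its regular differentials are spanned by the pull-back under $P'$ of an invariant differential of $E$, and $\sigma$ acts on this pull-back by $-1$. So $Z_n$ has genus zero.

By (H.pt), the point $z_0$ is rational and the residue field of $y_0$ is $k_0$. This proves the first and the last assertion. Finally, $Y_n\to Z_n$ is the normalized base change of $C/\langle\sigma\rangle\to C/\langle\sigma,\iota\rangle$ along a map of degree $n^2$, which gives the bound on the number of branch points.
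\end{proof}

\subsection{The functions}
Let $R=\ZZ[1/\ell:\ell\in S]$. Let $\mathcal C$ be a smooth projective model of $C$ over $R$, and let $\mathcal E$ be the abelian scheme over $R$ that extends $E$. By the N\'eron mapping property, $P$ and $Q_j$ extend to morphisms $\mathcal C\to\mathcal E$.

We shall use the following observation for $\mathcal V=\mathcal C$ and for $\mathcal V=\mathcal E\times_R\mathcal E$: \emph{a divisor on $\mathcal V$ that is principal on the geometric generic fibre is principal.} Indeed, it is principal on the generic fibre by Hilbert's Theorem~90. Moreover, the closed fibres of $\mathcal V$ are integral, so every vertical divisor is the divisor of a rational number.

By (Triv) we may therefore choose $\theta_j\in\QQ(C)^\times$ with
\begin{equation}\label{eq:theta}
\dv(\theta_j)=e\,\Delta(P,Q_j)\qquad\text{on }\mathcal C .
\end{equation}

\begin{lemma}\label{lem:Phi}
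Let $p_1,p_2$ be the two projections of $\mathcal E\times_R\mathcal E$. There is a function $\Phi\in\QQ(E\times E)^\times$ with
\begin{equation}\label{eq:Phi}
\dv(\Phi)=n\,\Delta(p_1,p_2)-\Delta(np_1,p_2)\qquad\text{on }\mathcal E\times_R\mathcal E .
\end{equation}
\end{lemma}
\begin{proof}
By the observation above we may work over $\overline\QQ$. Let $\mathcal L$ be the line bundle attached to the right-hand side. For $y\in E(\overline\QQ)$, let $\xi\in\Pic^0(E)$ be the class of $[y]-[-y]$. The restriction of $\mathcal L$ to $E\times\{y\}$ has class $n\xi-[n]^*\xi=0$. The restriction of $\mathcal L$ to $\{O\}\times E$ is trivial because $[-1]^*[O]=[O]$. By the seesaw theorem \cite[\S5]{Mu}, the bundle $\mathcal L$ is trivial.
\end{proof}

Let $C_n^\circ\subset C_n$ be the open set on which $P\neq\pm Q_j$ and $P'\neq\pm Q_j$ for every $j$. It is stable under $\sigma$ and $\iota$, and it contains $(c_0,O)$ by (H.pt).

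\begin{define}
We define rational functions on $C_n$ by
\[
G_j:=\Phi(P',Q_j)^e\cdot\theta_j,\qquad
F_j:=\frac{G_j\cdot(G_j\circ\sigma)}{(G_j\circ\iota)\cdot(G_j\circ\sigma\iota)} .
\]
\end{define}
These functions have neither zeros nor poles on $C_n^\circ$. By construction,
\begin{equation}\label{eq:normone}
F_j\in\QQ(Y_n)^\times\qquad\text{and}\qquad F_j\circ\iota=F_j^{-1}.
\end{equation}
Since $nP'=P$, formulae \eqref{eq:theta} and \eqref{eq:Phi} give $\dv(G_j)=en\,\Delta(P',Q_j)$ on $C_n$. By \eqref{eq:symmetries} this divisor is fixed by $\sigma$ and negated by $\iota$. Hence
\begin{equation}\label{eq:divF}
\dv(F_j)=4en\,\Delta(P',Q_j)\qquad\text{on }C_n .
\end{equation}
For $m=(m_1,\dots,m_r)\in\ZZ^r$ we write $F^m=\prod_jF_j^{m_j}$.

\begin{prop}\label{prop:independence}
Let $p$ be a prime factor of $n$ and let $m\in\ZZ^r$. If $F^m$ is a $p$-th power in $\overline\QQ(C_n)$, then $m\in p\ZZ^r$.
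\end{prop}
\begin{proof}
We work over $\overline\QQ$. We first show that
\begin{equation}\label{eq:kernel}
\ker\left(\pi^*\colon\Pic(C)\to\Pic(C_n)\right)=P^*\left(\Pic^0(E)[n]\right).
\end{equation}
By descent along the connected Galois cover $\pi$, the kernel is isomorphic to $\Hom(E[n],\overline\QQ^\times)$, so it has order $n^2$. It contains the right-hand side, since $\pi^*P^*=P'^*[n]^*$. The right-hand side also has order $n^2$, since $P_*P^*=\deg P$ is prime to $n$. This proves \eqref{eq:kernel}.

Suppose that $F^m$ is a $p$-th power. By \eqref{eq:divF},
\begin{equation}\label{eq:relation}
\frac{4en}{p}\sum_jm_j\,\Delta(P',Q_j)=0\qquad\text{in }\Pic(C_n).
\end{equation}
Let $u\in E[n]$, and let $\xi_u\in\Pic^0(E)$ be the class of $[-u]-[O]$. The automorphism $(c,x)\mapsto(c,x+u)$ of $C_n$ pulls $\Delta(P',Q_j)$ back to $\Delta(P'+u,Q_j)$. In $\Pic(C_n)$ we have
\[
\Delta(P'+u,Q_j)-\Delta(P',Q_j)=(P'-Q_j)^*\xi_u-(P'+Q_j)^*\xi_u=-2\,Q_j^*\xi_u .
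\]
Subtracting \eqref{eq:relation} from its pull-back, we find that $\sum_jm_jQ_j^*\bigl(\tfrac{8en}{p}\xi_u\bigr)=0$ in $\Pic(C_n)$.

As $u$ varies, the class $\tfrac{8en}{p}\xi_u$ runs through all of $\Pic^0(E)[p]$. Take a non-zero $\xi$ in this group. By \eqref{eq:kernel} there is $\xi'\in\Pic^0(E)$ with
\[
\sum_jm_jQ_j^*\xi=P^*\xi'\qquad\text{in }\Pic(C).
\]
We apply $Q_{i*}$ and use (Orth). This gives $m_i\deg(Q_i)\,\xi=0$. Since $\deg Q_i$ is a power of $2$, we conclude that $p\mid m_i$ for every $i$.
\end{proof}

\section{Specialization with strict local conditions}\label{sec:specialization}

\subsection{Valuations}

\begin{prop}\label{prop:valuations}
Let $L$ be a number field, let $c\in C_n^\circ(L)$ and let $\fl$ be a prime of $L$ that does not lie above $S$. Then $\ord_\fl F_j(c)\equiv0\bmod n$. If $P'(c)=O$, then $\ord_\fl F_j(c)=0$.
\end{prop}
\begin{proof}
Every point $x\neq O$ of $E(L)$ extends to an $\oo_\fl$-valued point of $\mathcal E$. Let $i(x)$ be the length of the pull-back of the zero section along this extension. Then $i(-x)=i(x)$.

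Put $x=P'(c)$ and $y=Q_j(c)$, so that $P(c)=nx$. The points $\pi(c)$ and $(x,y)$ extend to $\oo_\fl$-valued points of $\mathcal C$ and of $\mathcal E\times_R\mathcal E$. Pulling back \eqref{eq:theta} and \eqref{eq:Phi} along them gives
\begin{align*}
\ord_\fl\theta_j(c)&=e\bigl(i(nx-y)-i(nx+y)\bigr),\\
\ord_\fl\Phi(x,y)&=n\bigl(i(x-y)-i(x+y)\bigr)-\bigl(i(nx-y)-i(nx+y)\bigr).
\end{align*}
Hence $\ord_\fl G_j(c)=en\bigl(i(x-y)-i(x+y)\bigr)$. This is divisible by $n$, and it is zero when $x=O$. The same computation applies to $\sigma c$, $\iota c$ and $\sigma\iota c$, and the proposition follows.
\end{proof}

\begin{cor}\label{cor:basepoint}
For every $j$, the value $F_j(y_0)$ is an $n$-th power in $k_0^\times$.
\end{cor}
\begin{proof}
By Proposition~\ref{prop:valuations}, this value is a unit at the primes outside $S$. By (H.pt) and \eqref{eq:normone}, its norm to $\QQ$ is $1$. No prime of $S$ splits in $k_0$, so it is a unit above $S$ as well. Since $k_0$ is imaginary quadratic, it is a root of unity of order dividing $12$. As $n$ is prime to $6$, it is an $n$-th power.
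\end{proof}

\subsection{The specialization theorem}
We shall use the following quantitative form of Hilbert's irreducibility theorem. The height of a fraction $u/u'$ in lowest terms is $\max(|u|,|u'|)$.

\begin{thm}[Kulkarni--Levin {\cite[Theorem~1.2]{KL}}]\label{thm:KL}
Let $t\colon Y\to\PP^1$ be a morphism of degree $2$ of curves over $\QQ$. Let $\Sigma'$ be a finite set of places of $\QQ$, let $\varepsilon>0$ and let $\Omega\subset\QQ$ be a thin set. Consider the points $y\in Y(\overline\QQ)$ for which $t(y)$ lies in $\QQ\setminus\Omega$, has height at most $H$, and satisfies $|t(y)|_v<\varepsilon$ for all $v\in\Sigma'$. As $H\to\infty$, there are $\gg H^2(\log H)^{-2}$ distinct quadratic fields among the fields $\QQ(y)$.
\end{thm}

\begin{thm}\label{thm:specialization}
Let $\Sigma$ be a finite set of primes. There are $\gg D^{2/(bn^2)}(\log D)^{-2}$ imaginary quadratic fields $K$ with $|d_K|\leq D$ such that
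\begin{itemize}
\item[(1)] $K\otimes\QQ_\ell\cong k_0\otimes\QQ_\ell$ for every $\ell\in\Sigma$,
\item[(2)] $\Sel_\Sigma(K,n)$ contains $(\ZZ/n\ZZ)^r$.
\end{itemize}
\end{thm}
\begin{proof}
We may enlarge $\Sigma$ so that it contains $S$. Put $\Sigma'=\Sigma\cup\{\infty\}$. For a point $y\in Y_n(\overline\QQ)$ with $t(y)\in\QQ$, we write $K=\QQ(y)$ and $\alpha_j=F_j(y)$.

\smallskip
\textbf{Step 1. The thin set.}
Let $p$ be a prime factor of $n$ and let $m\in\{0,\dots,p-1\}^r$ be non-zero. By Proposition~\ref{prop:independence}, adjoining a $p$-th root of $F^m$ to $\QQ(Y_n)$ gives a geometrically connected cover of $\PP^1$ of degree $2p$. The rational points over which its fibre is reducible form a thin set, and there are finitely many pairs $(p,m)$. So there is a thin set $\Omega$ such that the following hold whenever $t(y)\notin\Omega$:
\begin{itemize}
\item the field $K$ is quadratic, and $y$ is the image of a point of $C_n^\circ$;
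\item for every prime $p\mid n$ and every $m\in\ZZ^r\setminus p\ZZ^r$, the element $\alpha^m=\prod_j\alpha_j^{m_j}$ is not a $p$-th power in $K$.
\end{itemize}

For such $y$ the map $(\ZZ/n\ZZ)^r\to K^\times/K^{\times n}$, $m\mapsto\alpha^m$, is injective. Otherwise its kernel would contain an element of prime order $p$. We would then have $(\alpha^m)^{n/p}=\beta^n$ with $m\notin p\ZZ^r$ and $\beta\in K^\times$. A quadratic field contains no non-trivial root of unity of order prime to $6$, so $\alpha^m=\beta^p$, which is a contradiction.

\smallskip
\textbf{Step 2. The primes outside $\Sigma$.}
The point $y$ lifts to a point of $C_n^\circ(L)$, for an extension $L/K$ of degree at most $2$. Let $\fq$ be a prime of $K$ that does not lie above $\Sigma$. Its ramification index in $L$ is $1$ or $2$, and $n$ is odd. Proposition~\ref{prop:valuations} therefore shows that $\ord_\fq(\alpha_j)\equiv0\bmod n$.

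\smallskip
\textbf{Step 3. The places in $\Sigma'$.}
By Lemma~\ref{lem:hyperelliptic}, the curve $Y_n$ has an affine equation $s^2=g(t)$, where $g\in\ZZ[t]$ is separable, $g(0)\neq0$ and $k_0=\QQ(\sqrt{g(0)})$. We may take $y_0=(0,\sqrt{g(0)})$.

Let $v\in\Sigma'$. When $|t(y)|_v$ is small, $g(t(y))/g(0)$ is the square of an element of $\QQ_v$ close to $1$. This gives an isomorphism $K\otimes\QQ_v\cong k_0\otimes\QQ_v$. Under it, $y$ tends to $y_0$ in $Y_n(k_0\otimes\QQ_v)$ as $t(y)$ tends to $0$, and so $\alpha_j$ tends to $F_j(y_0)$. The $n$-th powers form an open subgroup of $(k_0\otimes\QQ_v)^\times$, and this subgroup contains $F_j(y_0)$ by Corollary~\ref{cor:basepoint}.

Hence there is $\varepsilon>0$ with the following property. If $t(y)\notin\Omega$ and $|t(y)|_v<\varepsilon$ for all $v\in\Sigma'$, then $K$ is imaginary, (1) holds, and each $\alpha_j$ is an $n$-th power in $K_\fq$ for every $\fq$ above $\Sigma$. By Steps 1 and 2, assertion (2) then holds as well.

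\smallskip
\textbf{Step 4. Counting.}
Let $\tilde g$ be the homogenization of $g$ of the least possible even degree. This degree is the number of branch points of $Y_n\to Z_n$, so it is at most $bn^2$. If $t(y)=u/u'$ has height at most $H$, then $K=\QQ(\sqrt{\tilde g(u,u')})$, and therefore $|d_K|\ll H^{bn^2}$. We conclude by applying Theorem~\ref{thm:KL}, with $H$ a sufficiently small constant multiple of $D^{1/(bn^2)}$.
\end{proof}

\section{A division datum of rank three}\label{sec:example}

\subsection{The curve and its four maps}
Let $E$ be the elliptic curve
\[
V^2=U(U-1)(U-16).
\]
Let $C\subset\PP^4$ be the intersection of the three quadrics whose affine equations are
\begin{equation}\label{eq:C}
a^2=(x-1)(5-x),\qquad v^2=2(5x^2+3),\qquad w^2=-(x+1)(x+5).
\end{equation}
Note that $(aw)^2=(x^2-1)(x^2-25)$. We take $S=\{2,3,5\}$ and $k_0=\QQ(\sqrt{-3})$.

\begin{lemma}\label{lem:red}
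The scheme $C$ is a curve of genus five, and {\rm(H.red)} holds.
\end{lemma}
\begin{proof}
We work over an algebraically closed field in which $30\neq0$. The elements $\pm1,\pm5$ are distinct. The polynomial $5x^2+3$ has discriminant $-60$, and it takes the values $8$ and $128$ at these elements. So the three binary quadratic forms obtained from the right-hand sides of \eqref{eq:C} have six distinct zeros in $\PP^1$.

It follows that at most one of $a,v,w$ vanishes at any point of $C$. When one of them does, the corresponding binary form has non-zero gradient there. By the Jacobian criterion $C$ is a smooth complete intersection of three quadrics, so it is connected and has genus five.

The curve $E$ has good reduction outside $S$, since $0$, $1$ and $16$ are distinct modulo every prime $\ell>5$. Finally, $2$ and $5$ are inert in $k_0$, and $3$ is ramified.
\end{proof}

Let $\sigma$, $\iota$ and $\rho$ be the involutions of $C$ that change the sign of $v$, of $w$ and of $a$ respectively. Let $\tau$ be the involution
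\[
\tau(x,a,v,w)=(-x,w,v,a).
\]
We define three maps $C\to E$, written as pairs $(U,V)$:
\begin{align*}
P&=\left(\frac{(3x+1)^2}{a^2},\ \frac{(3x+1)(5x-9)\,v}{a^3}\right),\\
Q_2&=\left(\frac{5x^2+3}{8},\ \frac{5\,avw}{32}\right),\\
Q_3'&=\left(\frac{(x^2-25)(5x^2+3)}{32x^2(x^2-1)},\ \frac{3(3x^2+5)(13x^2-5)\,avw}{256\,x^3(x^2-1)^2}\right).
\end{align*}
That they take values in $E$ is read off from the following identities.
\[
\renewcommand{\arraystretch}{2.2}
\begin{array}{c|ccc}
 & P & Q_2 & Q_3'\\ \hline
U-1 & \dfrac{v^2}{a^2} & \dfrac{5(x^2-1)}{8} & \dfrac{-3(3x^2+5)^2}{32x^2(x^2-1)}\\
U-16 & \dfrac{(5x-9)^2}{a^2} & \dfrac{5(x^2-25)}{8} & \dfrac{-3(13x^2-5)^2}{32x^2(x^2-1)}
\end{array}
\]
We then put
\[
Q_1:=P\circ\tau,\qquad Q_3:=Q_3'+(0,0).
\]
The point $(0,0)$ has order two, so the involutions act on the four maps as follows.
\begin{equation}\label{eq:table}
\begin{array}{c|cccc}
 & P & Q_1 & Q_2 & Q_3\\ \hline
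\sigma & -P & -Q_1 & -Q_2 & -Q_3\\
\iota & P & -Q_1 & -Q_2 & -Q_3\\
\rho & -P & Q_1 & -Q_2 & -Q_3\\
\tau & Q_1 & P & Q_2 & -Q_3
\end{array}
\end{equation}

\begin{thm}\label{thm:datum}
These objects form a division datum of rank $3$ that satisfies {\rm(H.red)} and {\rm(H.pt)}, with $b=4$.
\end{thm}
\begin{proof}
Hypothesis (H.red) is Lemma~\ref{lem:red}, and (Sym) is contained in \eqref{eq:table}. The curve $C/\langle\iota\rangle$ is the smooth intersection of the first two quadrics in $\PP^3$, so (Gen) holds. The curve $C/\langle\sigma,\iota\rangle$ is the conic $a^2=(x-1)(5-x)$. Its double cover $C/\langle\sigma\rangle$ is branched exactly at the four points with $x\in\{-1,-5\}$, so $b=4$.

\smallskip
\textbf{Step 1. Condition (Orth).}
The function $x$ has degree $8$ on $C$, and $U$ has degree $2$ on $E$. The $U$-coordinates of $P,Q_1,Q_2,Q_3'$ have degrees $2,2,2,4$ as rational functions of $x$. So $P,Q_1,Q_2,Q_3$ have degrees $8,8,8,16$.

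By \eqref{eq:table}, for any two distinct maps $A,A'$ among these four there is an involution $\kappa$ that fixes one and negates the other. We take $\kappa=\iota$ for $(P,Q_j)$, $\kappa=\rho$ for $(Q_1,Q_2)$ and $(Q_1,Q_3)$, and $\kappa=\tau$ for $(Q_2,Q_3)$. Then
\[
A_*A'^*=(A\circ\kappa)_*(A'\circ\kappa)^*=-A_*A'^* .
\]
Since $\Pic^0(E_{\overline\QQ})$ is divisible, it follows that $A_*A'^*=0$.

\smallskip
\textbf{Step 2. Condition (Triv).}
Put $H_1=\langle\sigma,\rho\iota,\tau\rangle$, a group of order $8$, and $H_2=H_3=\langle\sigma,\rho\rangle$, a group of order $4$. By \eqref{eq:table}, each of the listed generators of $H_j$ either negates both $P$ and $Q_j$ or interchanges them. By \eqref{eq:symmetries}, the divisor $\Delta_j=\Delta(P,Q_j)$ is therefore fixed by $H_j$. It has degree zero, because $\iota^*\Delta_j=-\Delta_j$.

For $j=2,3$, the function field of $C/H_j$ is $\QQ(x,w)$, which is the function field of the conic $w^2=-(x+1)(x+5)$. The field $\QQ(x^2,aw)$ is fixed by $H_1$ and has index $8$ in $\QQ(C)$, so it is the function field of $C/H_1$. With $u=x^2$, it is the function field of the conic $(aw)^2=(u-1)(u-25)$.

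Thus $C/H_j$ has genus zero for every $j$. If $q\colon C\to C/H_j$ is the quotient map, the degree zero divisor $q_*\Delta_j$ is principal. Hence so is $q^*q_*\Delta_j=|H_j|\,\Delta_j$. This proves (Triv), with $e=8$.

\smallskip
\textbf{Step 3. Hypothesis (H.pt).}
Let $c_0$ be the point $(x,a,v,w)=(1,0,4,2\sqrt{-3})$. Its Galois conjugate is $\iota(c_0)$. Its image in $C/\langle\sigma\rangle$ is not rational, because $w$ is a function on that curve. The $U$-coordinates of $P$ and $Q_3'$ have a pole at $c_0$, so $P(c_0)=O$ and $Q_3(c_0)=(0,0)$. The $U$-coordinates of $Q_1(c_0)$ and $Q_2(c_0)$ are $-1/3$ and $1$. So none of the points $Q_j(c_0)$ is $O$.
\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem A]
Apply Theorem~\ref{thm:specialization} to the datum of Theorem~\ref{thm:datum}, for which $r=3$, $b=4$ and $k_0=\QQ(\sqrt{-3})$.
\end{proof}

\begin{proof}[Proof of Theorem B]
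Apply Theorem~A with $n=p^k$ and $\Sigma=\{p\}$. Since $p\equiv1\pmod3$, the prime $p$ splits in $\QQ(\sqrt{-3})$, and hence in each of the resulting fields $K$. Parts (1) and (2) of Proposition~\ref{prop:iwasawa}, with $r=3$, give the theorem.
\end{proof}

\begin{proof}[Proof of Theorem C]
Apply Theorem~A with $\Sigma$ the set of prime factors of $n$. Let $K$ be one of the resulting fields and let $p\mid n$. As before, $p$ splits in $K$. The natural map identifies the $p$-part of $K^\times/K^{\times n}$ with $K^\times/K^{\times p}$, and it sends $\Sel_\Sigma(K,n)$ into $\Sel_{\{p\}}(K,p)$. So the latter group contains $(\ZZ/p\ZZ)^3$. By Proposition~\ref{prop:iwasawa}(3), we have $\lambda_p(K)\geq4$.
\end{proof}

\begin{rem}\label{rem:limits}
The ideal classes of the $n$-th roots of the ideals $(\alpha_j)$ generate a subgroup $(\ZZ/n\ZZ)^3$ of $\Cl(K)$. On its own this gives only $\lambda_p(K)\geq3$. The fourth generator of $X_p(K)$ requires two things at once: $p$ must split in $K$, and all three Kummer classes must be trivial at $p$. We obtain the second property by specializing $p$-adically close to $c_0$, and this forces $K\otimes\QQ_p\cong\QQ(\sqrt{-3})\otimes\QQ_p$. That is the source of the condition $p\equiv1\pmod3$.
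\end{rem}

\end{document}
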